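\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\dG}{\dot G}

\begin{document}

\begin{center}
{\Large\bfseries\boldmath Reduced sigma-model on $AdS_5\times S^5$:\\[2mm]
scattering amplitudes through four loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the two-particle S-matrix of the $AdS_5\times S^5$ string in the near-flat-space limit through four loops. The model is finite and its dynamical supersymmetry has no anomaly. This fixes the dispersion relation and the tensor structure of the S-matrix to all orders, and leaves one phase, which is even in the coupling. We compute this phase at three loops. It contains a term proportional to $\zeta(3)$ that unitarity and crossing cannot detect, and it agrees with the Beisert--Eden--Staudacher dressing phase.
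\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{AdS} relates planar $\mathcal N=4$ super-Yang--Mills theory to the string sigma-model on $AdS_5\times S^5$ \cite{MT}. Loop calculations in this model are hard. They become more tractable in the near-flat-space limit of Maldacena and Swanson \cite{MS}, where the world-sheet momenta scale with the 't~Hooft coupling as $p_\pm\sim\lambda^{\mp1/4}$ and only quartic vertices survive. Our aim is to take perturbation theory in this reduced model to the first order at which the proposed solutions of the crossing equation differ.

Symmetry determines the world-sheet S-matrix up to the dressing phase \cite{B}. The tree-level and one-loop terms of the phase were proposed in \cite{AFS,HL}. Beisert, Hern\'andez and L\'opez \cite{BHL} completed them to a solution of Janik's crossing equation \cite{J} by adding terms of even loop order. They also pointed out that one may add a homogeneous solution, with terms proportional to $\zeta(n)$ at $n=3,5,\dots$ loops. These terms are part of the phase of Beisert, Eden and Staudacher (BES) \cite{BES}. That phase is supported by gauge theory and by non-perturbative analyticity arguments, reviewed in \cite{VV}. As far as we know, its $\zeta(3)$ term has not been obtained from a world-sheet Lagrangian.

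Direct calculations have stopped at two loops. Klose and Zarembo \cite{KZ} computed a one-loop amplitude in the reduced model and suggested that the model is finite to all orders. Klose, McLoughlin, Minahan and Zarembo \cite{KMMZ} found the two-loop dispersion relation and S-matrix. Giangreco Marotta Puletti, Klose and Ohlsson Sax \cite{PKO} showed that three-particle scattering factorizes at one loop. In the full sigma-model the amplitudes are known at tree level and one loop \cite{KMRZ,RSTW}, and unitarity cuts give the logarithmic terms through two loops \cite{cuts}.

We will derive the tensor structure of the S-matrix and the dispersion relation of the reduced model to all loop orders, eqs.~(\ref{Sexact}) and (\ref{disp}). We then compute the three-loop phase (\ref{result}), which gives every two-particle amplitude through four loops. The result agrees with the BES phase and excludes the solution without the $\zeta(3)$ term.

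All statements are meant order by order in perturbation theory. We use its standard tools: cutting rules, forward dispersion relations and expansion by regions. From earlier loop calculations we need one result \cite{PKO}: \emph{at tree level and at one loop, the six-point amplitudes vanish unless the sets of incoming and outgoing momenta coincide.}

\section{Reduced sigma-model}

In the normalization of \cite{KZ}, the Lagrangian of \cite{MS} is
\begin{align}\label{L}
\mathcal L={}&\tfrac12(\partial Y)^2-\tfrac{m^2}2Y^2+\tfrac12(\partial Z)^2-\tfrac{m^2}2Z^2
+\tfrac i2\,\psi\,\frac{\partial^2+m^2}{\partial_-}\,\psi\nonumber\\
&+\g\,(Y^2-Z^2)\left[(\partial_-Y)^2+(\partial_-Z)^2+i\psi\partial_-\psi\right]\nonumber\\
&+i\g\,\psi\,(\partial_-Y^{i'}\Gamma^{i'}+\partial_-Z^i\Gamma^i)(Y^{j'}\Gamma^{j'}-Z^j\Gamma^j)\,\psi\nonumber\\
&-\tfrac{\g}{24}\left(\psi\Gamma^{i'j'}\psi\,\psi\Gamma^{i'j'}\psi-\psi\Gamma^{ij}\psi\,\psi\Gamma^{ij}\psi\right),
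\qquad \g=\frac{\pi}{\sqrt\lambda}\,.
\end{align}
Here $Y$ and $Z$ have four components each and $\psi$ is a Majorana--Weyl spinor of $SO(8)$. We set $m=1$ and $p_\pm=(p_0\pm p_1)/2$. From now on $p$ and $k$ denote minus components.

Each vertex has dimension two and Lorentz spin two. In a covariant regularization, the divergence of a subgraph with $n$ vertices is therefore a local operator of spin $2n$ and dimension at most two. Spin cannot exceed dimension, so $n=1$. The one-vertex tadpoles either carry spin and vanish, or are proportional to $\langle Y^2-Z^2\rangle=0$. Hence the model is finite to all orders.

Spin counting also removes all larger tadpoles, that is, subgraphs without external legs attached at a single vertex. These are the graphs that light-front quantization misses. We may thus use time-ordered perturbation theory in $\sigma^+$ \cite{CM}. All particles then have $k>0$, the vacuum is trivial, and the Hamiltonian is
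\begin{equation}
H\equiv4P_+=H_0+\g V,\qquad H_0=\sum_i\frac1{k_i}\,,
\end{equation}
with $V$ quartic and normal ordered.

The action is invariant under $SU(2)^4$ and under eight linearly realized supersymmetries \cite{MS,KMMZ}. The latter make the sixteen flavours of each particle a Clifford module:
\begin{equation}
Q^a=\sum_i\sqrt{k_i}\,\xi_i^a,\qquad\{\xi_i^a,\xi_j^b\}=2\delta_{ij}\delta^{ab},\qquad a=1,\dots,8 .
\end{equation}
The components $a\le4$ and $a\ge5$ are vectors of two $SO(4)$ groups, which together form $SU(2)^4$. For any unit linear combination $\xi$ of the $\xi_i$ we define
\begin{equation}
G(\xi)=\xi^1\xi^2\xi^3\xi^4,\qquad\dG(\xi)=\xi^5\xi^6\xi^7\xi^8,\qquad T=G+\dG .
\end{equation}
The orientations are chosen so that $(G,\dG)=(+,+)$ on $Y$ and $(-,-)$ on $Z$. The fermions have $T=0$.

\subsection{Tree-level amplitudes}\label{sec:tree}

For two particles of total momentum $P=k_1+k_2$, introduce
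\begin{equation}
\chi=\frac{\sqrt{k_2}\,\xi_1-\sqrt{k_1}\,\xi_2}{\sqrt P}\,,\qquad
v=\frac{k_2-k_1}{\sqrt{k_1k_2}}\,,\qquad H_0=\frac{v^2+4}{P}\,.
\end{equation}
We identify the flavour spaces at different $v$ by the rotation that keeps $Q$ and $\chi$ fixed. When written without an argument, $G$, $\dG$ and $T$ refer to $\chi$. Exchanging the particles reverses $v$ and $\chi$, so wave functions obey $\Psi(-v)=G\dG\,\Psi(v)$.

The Clifford module of $\chi$ consists of four inequivalent representations of $SU(2)^4$, labelled by $(G,\dG)$. An invariant kernel that commutes with $Q$ is therefore a function of $G$ and $\dG$. Its four values can be read off from pairs of identical highest-weight particles. For $y=(Y^1+iY^2)/\sqrt2$ the vertex is $4\g|y|^2|\partial_-y|^2$, and the amplitude $yy\to yy$ is $4\g P^2$. For $Z$ the sign is opposite. For identical fermions the amplitude vanishes, because the four-fermion vertex has no derivatives. The general amplitude is thus $2\g P^2T$, or
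\begin{equation}\label{V}
(V\Psi)(k_1)=-\frac{P^2\,T}{4\pi}\int_0^P\frac{dk_1'\;\Psi(k_1')}{\sqrt{k_1k_2k_1'k_2'}}\,.
\end{equation}
For momenta $p<p'$ this gives
\begin{equation}\label{tree}
S=1+i\kappa T+O(\g^2),\qquad\kappa=g\coth\frac\theta2\,,\qquad g=\g pp',\qquad\theta=\ln\frac{p'}p\,.
\end{equation}

Call a vertex local if it is the integral of a polynomial in the fields and their $\partial_-$ derivatives. We will use the following property twice.

\medskip\noindent
\emph{A local $Q$-invariant vertex with $n\ge4$ legs is invariant under $O(n)$ rotations of its legs if its density has dimension $2$. It vanishes if its density has dimension $7/2$.}
\medskip

To see this, write the incoming momenta as $k_i=\ell_i^2$, so that $\ell$ is a null vector in $\mathbb C^n$. Encode the flavours of leg $i$ in four Grassmann variables $\eta_i^I$. Each fermion leg carries a factor $\ell_i$, so a vertex of dimension $d/2$ is a polynomial $F(\ell,\eta)$ of degree $d$ in $\ell$, defined on the null cone. Supersymmetry requires
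\begin{equation}
(\ell\cdot\eta^I)\,F=0,\qquad\ell\cdot\frac{\partial F}{\partial\eta^I}=0 .
\end{equation}
These equations are $O(n)$ covariant, so their solutions form a representation of $O(n)$.

Let $F$ be a highest-weight solution, and use null coordinates $(\ell_u,\ell_{\bar u},\ell_\perp)$ of weights $(1,-1,0)$ under the first Cartan generator. The null rotations that preserve $\ell_u$ leave $F$ invariant. They take any point of the cone with $\ell_u\ne0$ to $(\ell_u,0,0)$, so $F$ is non-zero there. At that point the equations force
$F=\ell_u^d\,\eta^1_{\bar u}\eta^2_{\bar u}\eta^3_{\bar u}\eta^4_{\bar u}\,f(\eta_\perp)$, which has weight $d-4$. Every irreducible component is therefore a space of traceless tensors whose Young diagram has a first row of length $d-4$. For $d=4$ it is a scalar or a pseudoscalar.

A vertex is also invariant under permutations of the legs and under $(\ell_i,\eta_i)\to(-\ell_i,-\eta_i)$ for each $i$. This excludes the pseudoscalar. Tensors with these invariances are spanned by products of symbols $\delta_{i_1\dots i_{2j}}$, equal to one when all indices coincide and to zero otherwise. The traceless projection removes the products that contain a factor with $j=1$. The remaining ones are symmetric in at least four indices, which needs a first row of length at least four. For $d=7$ nothing is left, and the property follows.

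As a first application we find the $1\to3$ matrix element of $V$. Let $k_1+k_2+k_3=1$, so that $Q=\hat n\cdot\xi$ with $\hat n=(\sqrt{k_1},\sqrt{k_2},\sqrt{k_3})$. At $\hat n=(0,0,1)$ only the second line of (\ref{L}) contributes. The third particle inherits the flavour of the parent, and the other two are produced with amplitude $4\sqrt8\,\g$ in the state
\begin{equation}\label{Omega}
\Omega=\frac1{\sqrt8}\Big(\sum_{i'}|Y^{i'}Y^{i'}\rangle-\sum_i|Z^iZ^i\rangle\Big).
\end{equation}
An $O(3)$ rotation gives the general case. The amplitude is the same, the Clifford module of $Q$ carries the flavour of the parent, and the generators transverse to $\hat n$ are in the $O(2)$-invariant state $\Omega$.

For a transverse unit vector at angle $\varphi$ write $e_\varphi\cdot\xi^a=e^{i\varphi}c^a+e^{-i\varphi}c^{a\dagger}$. The only $SO(4)$ singlets of four fermionic oscillators are the empty and the full state, and $G(e_\varphi\cdot\xi)$ interchanges them with phases $e^{\pm4i\varphi}$. By $O(2)$ invariance, $\Omega$ contains (empty, full) and (full, empty) with equal weights. Also $G\Omega=\dG\Omega$, because (\ref{Omega}) contains only bosons. Hence
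\begin{equation}\label{TT}
\langle\Omega|T(e_\varphi\cdot\xi)|\Omega\rangle=0,\qquad
\langle\Omega|T(e_\varphi\cdot\xi)\,T(e_{\varphi'}\cdot\xi)|\Omega\rangle=4\cos4(\varphi-\varphi').
\end{equation}

\subsection{All-loop structure of the amplitudes}\label{sec:susy}

The classical string has eight further, non-local, supercharges \cite{AFPZ}. Their realization in the reduced model was left open in \cite{MS}. We construct them as exact quantum operators, treating the non-local part by point splitting as in \cite{Luscher}. Fix $a\le4$; the case $a\ge5$ is the same with $G\leftrightarrow\dG$. Let
\begin{equation}\label{A}
A=\sum_i\frac{T(\xi_i)}{k_i}\;\propto\int d\sigma^-\,(Y^2-Z^2),\qquad
q_0=\frac i2[A,Q^a]=\sum_i\frac{iG(\xi_i)\,\xi_i^a}{\sqrt{k_i}}\,.
\end{equation}
Then $q_0^2=H_0$, and $\{Q^b,q_0\}$ is either zero or an $SO(4)$ generator. The operator $q=q_0+\g q_1$ commutes with $H$ if
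\begin{equation}\label{cons}
[H_0,q_1]=[q_0,V],\qquad[V,q_1]=0 .
\end{equation}
We define $q_1$ by the first equation. Its kernel is that of $[q_0,V]$ divided, with principal values, by the energy transfer. For four momenta that sum to zero, the latter is
\begin{equation}\label{den}
\sum_{i=1}^4\frac1{k_i}=-\frac{(k_1+k_2)(k_1+k_3)(k_2+k_3)}{k_1k_2k_3k_4}\,.
\end{equation}
Since $V$ commutes with $Q$ and with $SO(4)$, we have $\{Q^b,q_1\}=0$.

On two particles, substituting $Q$ and $\chi$ for $\xi_{1,2}$ in (\ref{A}) gives
\begin{equation}\label{q0}
q_0=P^{-1/2}\,(iv\,G\chi^a+\dots).
\end{equation}
The omitted terms do not depend on $v$. They commute with $G$ and $\dG$ and anticommute with $\chi^a$. The commutator with (\ref{V}) contains
$vG\chi^aT-v'TG\chi^a=-(v+v')\chi^a+(v-v')G\dG\chi^a$.
After division by $v^2-v'^2$, the two terms act in the same way on wave functions with the exchange symmetry. The kernel of $q_1$ is then
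\begin{equation}\label{q1}
q_1=\frac{iP^{5/2}}{2\pi\sqrt{k_1k_2k_1'k_2'}}\;\frac{\chi^a}{v-v'}
\;\simeq\;-\frac i\pi\,\frac{k_2\sqrt{k_1}\,\xi_1^a-k_1\sqrt{k_2}\,\xi_2^a}{k_1-k_1'}\qquad(k_1'\to k_1).
\end{equation}

The pole in (\ref{q1}) is that of the suitably normalized bilocal operator
\begin{equation}\label{biloc}
\int dx\,dy\;{\rm sgn}(x-y)\;t(x)\,j^a(y),
\end{equation}
where $t$ and $j^a$ are the densities of $P$ and $Q^a$ on the light front. By crossing, the same holds for all three zeros of (\ref{den}). There are no other poles. Indeed, $q_0$ acts as $\delta\psi\sim Y$ and $\delta Y\sim\partial_-^{-1}\psi$, so $[q_0,V]$ has at most simple poles $1/k_i$, and only on fermion legs. Division by (\ref{den}) cancels these and puts a factor $k_i$ on every boson leg. Thus $q_1$ is the normal-ordered form of (\ref{biloc}) plus a local vertex, and it contains the bosons only through $\partial_-Y$ and $\partial_-Z$.

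Now define (\ref{biloc}) by the cutoff $|x-y|>\rho$ instead of normal ordering. The product $t(x)j^a(y)$ has a double pole, which is even in $x-y$, and a simple pole proportional to the total derivative $\partial_-j^a$. Neither contributes, so the limit $\rho\to0$ exists. The two definitions differ by a single contraction, whose kernel is a polynomial in $k$ plus a polynomial times $\ln|k\rho|$. Since the limit exists, the logarithm is absent, and the difference is local.

We can now verify the second equation in (\ref{cons}). All contractions between $V$ and $q_1$ are pure poles in position space, so the local part of $q_1$ has a local commutator with $V$. The commutators $[V,t]$ and $[V,j^a]$ are total derivatives of local operators, because $V$ commutes with $P$ and $Q^a$. The commutator with (\ref{biloc}) therefore reduces to boundary terms at $|x-y|=\rho$, which are local by the operator product expansion. So $[V,q_1]$, including its multiple contractions, is a sum of local $Q$-invariant vertices of dimension $7/2$ with six, four and two legs. The first two vanish by section~\ref{sec:tree}. The last is an odd one-particle operator that anticommutes with all eight $\xi^b$, so it vanishes too. Hence $[H,q]=0$ exactly.

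The same remark about one-particle operators shows that $q$ is fixed on a physical particle by its anticommutators with $Q^b$, which are not corrected. It acts exactly as $iG(\xi)\xi^a/\sqrt p$. On two distant wave packets we must add the cross term of (\ref{biloc}), in which $t$ and $j^a$ integrate to conserved charges. By (\ref{q0}) and (\ref{q1}),
\begin{equation}
q=P^{-1/2}\left[v\,(iG\pm\kappa)\chi^a+\dots\right],
\end{equation}
with opposite signs for in- and out-states. The elastic S-matrix is a function of $G$ and $\dG$ that intertwines these two actions. This requires $S(G,\dG)/S(-G,\dG)=(1+i\kappa G)/(1-i\kappa G)$, with the sign of $\kappa$ as in (\ref{tree}), and likewise for $\dG$. To all orders, therefore,
\begin{equation}\label{Sexact}
S=S_0\,(1+i\kappa G)(1+i\kappa\dG),\qquad S_0=\frac{e^{i\delta}}{1+\kappa^2}\,.
\end{equation}

The factor $S_0$ is the average of the diagonal elements of $S$ over all flavours. This average is unchanged by the $SO(8)$ rotation that exchanges $Y$ and $Z$, whereas the interaction in (\ref{L}) changes sign. So $\delta$ is even in $\g$:
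\begin{equation}
\delta=\delta_1+\delta_3+O(\g^6),
\end{equation}
where the $L$-loop term $\delta_L$ is $g^{L+1}$ times a function of $\theta$, by spin counting. In particular, $\delta_1$ and $\delta_3$ determine the S-matrix through four loops.

The dispersion relation follows as well. Equations (\ref{q0}) and (\ref{q1}) give $\{q_0,q_1\}=V$, if we note that the integral in (\ref{V}) projects on $G=\dG$. The equality extends to the $1\leftrightarrow3$ vertices by crossing. Thus $q^2=H+\g^2q_1^2$. The operator $q_1^2$ commutes with $H$ for every $\g$, hence with $H_0$ and $V$ separately, so its one-particle eigenvalue does not depend on $\g$. Since $q^2=1/p$ on a physical particle, the energy is exactly quadratic in $\g$:
\begin{equation}\label{disp}
4p_+=\frac1p-\frac{\g^2p^3}3\,.
\end{equation}
The coefficient is the two-loop value of \cite{KMMZ}; we recover it in section~\ref{sec:soft}.

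\subsection{Three-loop amplitude: the cuts}

At each order the flavour-averaged forward amplitude is a sum of polynomials in $p,p'$ times Feynman integrals that depend on $s=2+2\cosh\theta$. For equal masses these integrals are analytic away from the cuts $s\ge4$ and $s\le0$ \cite{Sym}, that is, in the strip $0<{\rm Im}\,\theta<\pi$. They grow at most like powers at the thresholds and at infinity. The correction (\ref{disp}) to the mass shell only differentiates them. The amplitude is symmetric under crossing, $p'\to-p'$, and under exchange of the particles, while the Jacobian that converts it to $S_0-1$ is odd under both. For real $\theta$ this gives $S_0(\theta+i\pi)=S_0(-\theta)=S_0(\theta)^*$.

Through order $\g^4$ the only inelastic cut is the square of the tree-level $2\to4$ amplitude, which vanishes \cite{PKO}.\footnote{In \cite{PKO} all six-point amplitudes are reduced to four explicitly computed ones by means of the $\mathfrak{psu}(2|2)^2$ symmetry. Section~\ref{sec:susy} establishes that symmetry independently.} So $\delta_1$ and $\delta_3$ are real and odd in $\theta$, and they obey
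\begin{equation}\label{cross}
\delta(\theta+i\pi)+\delta(\theta)=i\Lambda(\theta),\qquad
\Lambda=\ln\frac{1+g^2\coth^2(\theta/2)}{1+g^2\tanh^2(\theta/2)}\,.
\end{equation}
One solution is $-\theta\Lambda/\pi$. The difference between two solutions is odd and $i\pi$-antiperiodic, has poles only at $\theta\in i\pi\mathbb Z$, and grows at most exponentially. It is therefore an odd Laurent polynomial in $\sinh\theta$.

The negative powers are fixed at threshold. The factor $e^{i\delta}$ is the S-matrix in the channel $G\dG=-1$, where the wave function is odd in $v$. The two-particle irreducible kernel is analytic near threshold, so in this channel it vanishes linearly in both relative momenta. Each two-particle loop then involves $\int dv'\,v'^2/(v^2-v'^2+i0)$, which has no pole at $v=0$. The amplitude is $O(v^2)$ and the Jacobian is $O(1/v)$, so $\delta_L$ is regular at $\theta=0$.

We use $\theta\cosh\theta=\sinh\theta+\frac13\sinh^3\theta+\dots$ to cancel the poles of $-\theta\Lambda/\pi$, and obtain
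\begin{align}
\delta_1&=\frac{4g^2}\pi\,\frac{1-\theta\coth\theta}{\sinh\theta}+g^2R_1(\sinh\theta),\label{d1}\\
\delta_3&=\frac{4g^4}\pi\left[\frac{\theta\cosh\theta\,(\cosh^2\theta+1)}{\sinh^4\theta}-\frac2{\sinh^3\theta}-\frac5{3\sinh\theta}\right]+g^4R_3(\sinh\theta),\label{d3}
\end{align}
where $R_1$ and $R_3$ are odd polynomials. The cuts contain no information about them.

\subsection{Three-loop amplitude: the polynomial term}\label{sec:soft}

The polynomials can be found from the limit in which one momentum, $\eps$, goes to zero. Such a particle has large light-front energy $1/\eps$. It passes through the others in a time of order $\eps$, during which their Fock state is almost frozen. This is the picture familiar from high-energy scattering \cite{BKS}.

To make it quantitative, let the soft particle scatter on any state of hard particles, with momenta of order one. We expand the time-ordered graphs by regions \cite{BS}, calling a line soft if its momentum is $O(\eps)$. Before the first interaction of the soft particle with the hard ones, and after the last, the graphs build up exact in- and out-states. In between, every energy denominator scales as $1/\eps$. Its zeros are integrated over with the same $i0$ prescription and do not pinch the contours.

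If this interval contains $n$ vertices, its denominators give $\eps^{n-1}$. The normalization $1/\eps$ of the soft legs and the inverse relative velocity $\eps^2$ supply one more power. Nothing else lowers the power. The vertices are bounded, and a soft line has the scale-invariant measure $dk/k$. At a vertex with only soft legs, the factor $1/\eps$ from the momentum delta-function is outweighed by the two derivatives. Finally we Taylor expand in the hard energies and in the $O(\eps^2)$ momentum transfer that they induce. Each power of an external energy costs at least one $\eps$ and can be replaced by $H$, which is linear in $\g$. We conclude:

\medskip\noindent
\emph{The amplitude is the matrix element, between exact hard states, of a Fock-space operator whose term of order $\g^n$ is $O(\eps^n)$, up to powers of $\ln\eps$.}
\medskip

Average this operator over the flavours of the soft particle and write it as $1+i\mathcal T$. After averaging, the one-vertex terms of (\ref{L}) reduce to $Y^2-Z^2$ times two powers of the soft momenta. The coefficient follows from (\ref{tree}): the average of $T(\chi)$ is $\eps^2T(\xi)/(k+\eps)^2$, so the one-vertex part of $\mathcal T$ begins with $\g\eps^3A$.

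It follows that $\mathcal T$ has no term of order $\eps$, or larger, at any number of loops. For momenta $\eps$ and $1$ we have $g=\g\eps$ and $\sinh\theta\simeq1/(2\eps)$. Therefore
\begin{equation}\label{R}
R_1=0,\qquad R_3=2e_3\sinh\theta,
\end{equation}
with a single unknown constant $e_3$. The first equation reproduces the one-loop phase of \cite{KZ}.

It also follows that the $\eps^3$ term in the Hermitian part of $\mathcal T$ is $\g\eps^3\mathcal O$, with
\begin{equation}\label{O}
\mathcal O=A+\g A_1+\g^2A_2 .
\end{equation}
We treat $\ln\eps$ as a parameter. Let $e=\sum_n\g^ne_n$ be the expectation value of $\mathcal O$ in a physical particle of unit momentum. Its flavour average gives the $\eps^3$ term of ${\rm Im}\,S_0$, so the average of $e_3$ is the constant in (\ref{R}). Because (\ref{O}) has no $\g^3$ term, we can compute this constant from lower-order data.

Write the physical state as $\Psi=\Psi_0+\g\Psi_1+\g^2\Psi_2+\dots$, where $\Psi_0$ is the bare particle and the corrections are orthogonal to it. The components of $(\mathcal O-e)\Psi$ along exact multi-particle states are soft limits of production amplitudes. The three-particle components are $O(\g^3)$, because the $2\to4$ amplitude vanishes at tree level and one loop. Components with more particles are $O(\g^2)$ by counting vertices. In the Fock basis, then, $\mathcal O\Psi=e\Psi$ holds through $\g^3$ in the one-particle sector and through $\g^2$ in the three-particle sector. These two sectors give
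\begin{gather}
e_3=\langle\Psi_0|A_1|\Psi_2\rangle+\langle\Psi_0|A_2|\Psi_1\rangle,\nonumber\\
A_1\Psi_0=(e_0-A)\Psi_1,\qquad A_2\Psi_0=(e_0-A)\Psi_2+(e_1-A_1)\Psi_1 .
\end{gather}
A connected graph with two vertices has at most six legs, two of which are soft here. So $A_1$ is at most quartic, and only three-particle components enter $e_3$. Eliminating $A_2$, we get
\begin{equation}\label{e3}
e_3=2\,{\rm Re}\,\langle\Psi_1|(e_0-A)|\Psi_2\rangle+\langle\Psi_1|(e_1-A_1)|\Psi_1\rangle .
\end{equation}

We need the one-body and two-body parts of $A_1$. The first is the soft limit of (\ref{d1}). The second follows from the vanishing of the tree-level $3\to3$ amplitude at generic momenta:
\begin{equation}\label{A1}
A_1^{\text{1-body}}=\frac8\pi\sum_ik_i\Big(1-\ln\frac{k_i}\eps\Big),\qquad
\langle f|A_1^{\text{2-body}}|i\rangle=\frac{\langle f|[A,V]|i\rangle}{E_f-E_i}\,.
\end{equation}
There is no extra term supported at $E_f=E_i$, since the Hermitian part of a tree amplitude contains only the principal value of its propagator.

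Next we need the wave functions. Let
\begin{equation}
\Delta=\sum_{i=1}^3\frac1{k_i}-1=\frac{(1-k_1)(1-k_2)(1-k_3)}{k_1k_2k_3}
\end{equation}
be the three-particle energy denominator. By section~\ref{sec:tree}, $\Psi_1\propto\Omega/(\Delta\sqrt{k_1k_2k_3})$. In its norm, the squared amplitude $128$ is multiplied by the phase space $dk_1dk_2/[3!\,(2\pi)^2\,16k_1k_2k_3]$ and by $(2/\Delta)^2$, the factor $2$ arising because the light-front energy is $H/2$. This defines the average
\begin{equation}
\langle f\rangle=\frac4{3\pi^2}\int\frac{dk_1dk_2}{k_1k_2k_3\,\Delta^2}\;f .
\end{equation}
At fixed $k_3=k$, the integrals over $0<k_1<1-k$ are elementary:
\begin{equation}\label{ints}
\int\frac{dk_1}{k_1k_2\Delta}=-\frac{2k\ln k}{1-k^2}\,,\qquad
\int\frac{dk_1}{k_1k_2k_3\Delta^2}=-\frac{2k}{(1-k^2)^2}\left[\frac{1+k^2}{1+k}\ln k+1-k\right].
\end{equation}
The first gives $\langle\Delta\rangle=1/3$, which is the coefficient in (\ref{disp}).

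Let $V_j$ and $T_j$ refer to the pair that excludes particle $j$. From (\ref{V}) and (\ref{ints}),
\begin{equation}\label{beta}
V_j\Psi_1=-\beta(k_j)\,\Delta\,T_j\Psi_1,\qquad\beta(k)=-\frac{k(1-k)\ln k}{2\pi(1+k)}\,.
\end{equation}
The three-particle part of $\Psi_2$ is therefore $\sum_j\beta(k_j)T_j\Psi_1$. By (\ref{TT}) it is orthogonal to $\Psi_1$, so $e_0$ drops out of (\ref{e3}).

Averaging over the flavour of the parent amounts to a trace over the Clifford module of $Q$, which keeps only the part of $\xi_i$ transverse to $\hat n$. That part has length $\sqrt{1-k_i}$ and is perpendicular to the relative generator of the other two particles. A right angle does not affect (\ref{TT}), so $T(\xi_i)$ may be replaced by $(1-k_i)^2T_i$. The angle between the generators that define $T_1$ and $T_3$ obeys
\begin{equation}
\sin^2\varphi_{13}=\frac{k_2}{(1-k_1)(1-k_3)}\,,\qquad
\cos4\varphi_{13}=1-\frac{8k_1k_2k_3}{(1-k_1)^2(1-k_3)^2}\,,
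\end{equation}
and similarly for $\varphi_{23}$. The flavour average of $\langle\Omega|A\,T_3|\Omega\rangle$ is then $4W$, where
\begin{equation}\label{W}
W=\sum_i\frac{(1-k_i)^2}{k_i}\cos4\varphi_{i3}=\Delta-4\,\frac{1+k}{1-k}\,,\qquad k\equiv k_3 .
\end{equation}

We can now evaluate (\ref{e3}), using the symmetry among the three particles and writing $\beta=\beta(k)$. The first term is $-24\langle\beta W\rangle$. The one-body part of the second term, together with $e_1$, gives $(24/\pi)\langle k\ln k\rangle$; the dependence on $\ln\eps$ cancels because $\sum_ik_i=1$. In the two-body part, the matrix $T_3$ in the kernel of $V_3$ is replaced by $4(W_f-W_i)/(\Delta_f-\Delta_i)$. The spectator momentum is unchanged, so by (\ref{W}) this ratio equals $4$ and the pole disappears. By (\ref{beta}) this part contributes $12\langle\beta\Delta\rangle$. Altogether,
\begin{equation}\label{e3b}
e_3=-24\langle\beta W\rangle+\frac{24}\pi\langle k\ln k\rangle+12\langle\beta\Delta\rangle
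=-12\langle\beta\Delta\rangle-\frac{24}\pi\langle k\ln k\rangle .
\end{equation}

Both averages converge and are multiples of
\begin{equation}
M=\int_0^1\frac{k\ln^2k}{(1+k)^2}\,dk=\frac32\zeta(3)-\frac{\pi^2}6\,.
\end{equation}
The first integral in (\ref{ints}) gives $\langle\beta\Delta\rangle=4M/(3\pi^3)$. For the other average we use the second integral and integrate the single logarithm by parts:
\begin{align}
\frac{3\pi^2}4\langle k\ln k\rangle&=\int_0^1\frac{k^2(1-2k)\ln^2k}{(1-k^2)^2}\,dk
=\sum_{n\ge1}\left[\frac{2n}{(2n+1)^3}-\frac{4n}{(2n+2)^3}\right]\nonumber\\
&=\frac{\pi^2}{24}-\frac38\zeta(3)=-\frac M4\,.
\end{align}
Substitution in (\ref{e3b}) yields
\begin{equation}
e_3=-\frac{8M}{\pi^3}=\frac4{3\pi}-\frac{12\zeta(3)}{\pi^3}\,.
\end{equation}

The S-matrix through four loops is thus (\ref{Sexact}) with
\begin{equation}\label{result}
\boxed{\begin{aligned}
\delta={}&\frac{4g^2}\pi\,\frac{1-\theta\coth\theta}{\sinh\theta}
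+\frac{4g^4}\pi\bigg[\frac{\theta\cosh\theta\,(\cosh^2\theta+1)}{\sinh^4\theta}-\frac2{\sinh^3\theta}\\
&-\frac5{3\sinh\theta}+\Big(\frac23-\frac{6\zeta(3)}{\pi^2}\Big)\sinh\theta\bigg]+O(\g^6).
\end{aligned}}
\end{equation}
For the process $Z(p)Y(p')\to Z(p)Y(p')$ studied in \cite{KZ}, both $G$ and $\dG$ are replaced by $(p-p')/(p+p')$, and the matrix element is $e^{i\delta}(1-ig)^2/(1+\kappa^2)$.

\section{Near-flat space limit of canonical S-matrix}

We now compare (\ref{Sexact}) and (\ref{result}) with the conjectured S-matrix of the full string theory. Its near-flat-space limit, eqs.~(4.9) and (4.10) of \cite{KMMZ}, has exactly the form (\ref{Sexact}), with
\begin{equation}\label{dstring}
\delta^{\rm string}=\Theta-2\arctan\Big(g\tanh\frac\theta2\Big).
\end{equation}
Here $\Theta$ is the dressing phase. In the conventions of \cite{KZ},
\begin{equation}\label{Theta}
\Theta=\frac1{2\g}\sum_{a,b\ge1}D_{ab}\,\big(x_+^{-a}-x_-^{-a}\big)\big(x_+'^{\,-b}-x_-'^{\,-b}\big).
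\end{equation}
The matrix $D_{ab}$ is antisymmetric and vanishes for even $a+b$. For odd $a+b$ and $b>a$, the coefficients in eq.~(3.4) of \cite{BES} give
\begin{equation}\label{D}
D_{ab}=\sum_{n\ge0}\Big(-\frac{2\g}\pi\Big)^n\frac{\zeta(n)}{\Gamma(n-1)}\;
\frac{\Gamma\big(\frac{b+a+n-1}2\big)\,\Gamma\big(\frac{b-a+n-1}2\big)}
{\Gamma\big(\frac{b+a-n+3}2\big)\,\Gamma\big(\frac{b-a-n+3}2\big)}\,.
\end{equation}

The terms with even $n$ produce the odd powers of $\g$ in $\Theta$. It was checked in \cite{KMMZ}, through order $\g^{11}$, that they cancel the arctangent in (\ref{dstring}). This matches our result that $\delta$ is even in $\g$.

The even powers through $\g^4$ come from $n=1$ and $n=3$:
\begin{equation}
D^{(1)}_{ab}=-\frac{8\g}{\pi\,(b^2-a^2)}\,,\qquad D^{(3)}_{ab}=-\frac{2\zeta(3)\g^3}{\pi^3}\,(b^2-a^2).
\end{equation}
In the near-flat-space limit $x_\pm\simeq-\exp(1/p\mp i\g p)$. The sum (\ref{Theta}) is then dominated by $a,b\sim\lambda^{1/4}$ and becomes a principal-value integral,
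\begin{equation}
\Theta^{(n)}=\frac1\g\int_0^\infty da\,db\;D^{(n)}_{ab}\,e^{-a/p-b/p'}\sin(\g pa)\sin(\g p'b).
\end{equation}

For $n=1$ we substitute $b=ta$ and use partial fractions to find
\begin{equation}\label{HL}
{\rm p.v.}\!\int_0^\infty da\,db\;\frac{ab\;e^{-aw-bw'}}{b^2-a^2}=-\frac{h'(\theta)}{2ww'}\,,\qquad
h=\frac\theta{\sinh\theta}\,,\qquad\theta=\ln\frac w{w'}\,,
\end{equation}
where $w=1/p$ and $w'=1/p'$. The cubic terms of the sines act on (\ref{HL}) as the operator $-\frac16\g^2(p^2\partial_w^2+p'^2\partial_{w'}^2)$. Hence
\begin{equation}
\Theta^{(1)}=\frac{4g^2}\pi h'-\frac{4g^4}{3\pi}\Big[(h'''+2h')\cosh2\theta+3h''\sinh2\theta\Big]+O(\g^6).
\end{equation}
The square bracket equals
\begin{equation}
-\frac{3\theta\cosh\theta\,(\cosh^2\theta+1)}{\sinh^4\theta}+\frac6{\sinh^3\theta}+\frac5{\sinh\theta}-2\sinh\theta .
\end{equation}
So $\Theta^{(1)}$ reproduces all of (\ref{result}) except the $\zeta(3)$ term. In particular it reproduces the rational coefficient $2/3$, which was not fixed by the cuts.

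For $n=3$ the leading order suffices:
\begin{equation}
\Theta^{(3)}=-\frac{12\zeta(3)}{\pi^3}\,\g^4p^3p'^3\,(p'^2-p^2)+O(\g^6)
=-\frac{24\zeta(3)}{\pi^3}\,g^4\sinh\theta+O(\g^6).
\end{equation}
This is the remaining term of (\ref{result}). The two S-matrices therefore coincide through order $\g^5$, that is, through four loops.

\section{Conclusions and outlook}

The reduced sigma-model is finite to all orders and has the full supersymmetry expected from the string. Its dispersion relation and the tensor structure of its S-matrix are exactly those of the conjectured solution. Its scalar phase agrees with the BES phase through four loops. The three-loop term tests a part of the phase that solves the homogeneous crossing equation, and shows that the world-sheet dynamics requires it.

Two limitations remain. The near-flat-space limit probes the coefficients (\ref{D}) only at large $a$ and $b$. Also, we have not determined the phase beyond four loops. If the scattering stays elastic, the same analysis leaves two constants at five loops, which multiply $g^6\sinh^3\theta$ and $g^6\sinh\theta$. They belong to the $\eps^3$ and $\eps^5$ terms of the soft expansion, and computing them would test the $\zeta(5)$ term in the dressing phase.

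\end{document}
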